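\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\fil}{F}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
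\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vertex algebra cohomology as a derived functor]
{Vertex algebra cohomology as a derived functor, and the cohomology of $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex algebra freely generated by finitely many fields of positive
conformal weight. We prove that the cohomology of $V$ defined by the chiral operad
is given, through a long exact sequence, by the Ext groups of the vacuum module,
and that it agrees in all degrees with the bounded cohomology.
We compute it for the universal affine vertex algebra of a simple Lie algebra
at every level, and for all universal $W$-algebras $W^k(\mf g,f)$ at generic level.
For the latter, the $n$-th cohomology is $H^n(\mf g)\oplus H^{n+1}(\mf g)$,
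independently of the nilpotent element $f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The cohomology of a Lie superalgebra $\mf g$ with coefficients in a module $M$
has two descriptions. The first, by the Chevalley--Eilenberg complex,
is the one that arises in deformation theory. The second,
$$
H^n(\mf g,M)=\Ext^n_{\mf g}(\mb F,M)\,,
$$
makes it accessible to representation theory.
The passage between them rests on the Poincar\'e--Birkhoff--Witt (PBW) theorem.
For a Lie conformal superalgebra one more step is needed:
a long exact sequence relates its cohomology to the so-called basic cohomology,
which is the cohomology of the Lie superalgebra of nonnegative modes \cite{BKV99}.

For a vertex algebra $V$, the analog of the first description was given
by Bakalov, De Sole, Heluani and Kac \cite{BDSHK19}, following
Beilinson--Drinfeld \cite{BD04} and Tamarkin \cite{Tam02}.
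Their cohomology $H^n_\ch(V,M)$ classifies Casimir elements, outer derivations
and abelian extensions for $n=0,1,2$.
It is difficult to compute, since an $n$-cochain has to be given on all
$n$-tuples of fields and on all rational functions of $n$ points.
The method of \cite{BDSHKV21,BDSK21} is a spectral sequence
that starts from Poisson vertex algebra cohomology.
For freely generated vertex algebras it yields upper bounds,
and for free fields and the Virasoro algebra it yields the exact answer.
However, it applies only to a subcomplex of \emph{bounded} cochains.
De Sole, Heluani and Kac \cite{DSHK24} point out two open problems.
The first is whether the bounded cohomology is the whole cohomology in degrees $n\geq2$.
The second is to relate $H_\ch$ to the basic cohomology:
because of the vacuum vector, the natural map between the two complexes is not surjective.

In this paper we solve both problems for freely generated vertex algebras,
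and we give the second description of their cohomology.
Our main result (see Theorem \ref{thm:main}) says that, if $V$ is freely generated
by finitely many elements of positive conformal weight,
then the basic cohomology of an arbitrary $V$-module is $\Ext_V^\bullet(V,\,\cdot\,)$,
taken in the category of all $V$-modules.
The $\la$-brackets of the generators may be nonlinear.
It follows that there is a long exact sequence
\begin{equation}\label{eq:les}
\Ext^n_V(V,M)\xrightarrow{\tau}\Ext^n_V(V,M)\to H^n_\ch(V,M)\to
\Ext^{n+1}_V(V,M)\xrightarrow{\tau}\Ext^{n+1}_V(V,M)\,,
\end{equation}
where $\tau$ is induced by the translation operator.
If $V$ is conformal, then $\tau=0$, and we get (see Corollary \ref{cor:conf})
\begin{equation}\label{eq:split}
H^n_\ch(V,M)\simeq\Ext^n_V(V,M)\oplus\Ext^{n+1}_V(V,M)\,,\qquad n\geq0\,.
\end{equation}
Thus the outer derivations and the infinitesimal deformations of $V$,
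as well as the space of obstructions, depend only on the abelian category
of $V$-modules and on the object $V$ in it.

Next, we apply these results to the two main families of freely generated vertex algebras.
For a simple Lie algebra $\mf g$, we find the cohomology of the affine vertex algebra
$V^k(\mf g)$ at all levels, the critical one included (see Theorem \ref{thm:affine}).
For an arbitrary nilpotent element $f\in\mf g$, we prove that
\begin{equation}\label{eq:W}
H^n_\ch\big(W^k(\mf g,f),W^k(\mf g,f)\big)\simeq H^n(\mf g)\oplus H^{n+1}(\mf g)\,,
\qquad n\geq0\,,
\end{equation}
for all but finitely many $k$, where $H^\bullet(\mf g)$ is the cohomology with trivial
coefficients (see Theorem \ref{thm:W}, which also covers Lie superalgebras).
In particular, at such a level every derivation of the $W$-algebra is inner,
and generically its only infinitesimal deformation is the change of level.

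The proof of the main result has two steps.
First, we contract the chiral complex onto a complex involving only the generators,
naturally in the coefficient module (see Theorem \ref{thm:small}).
Here we filter only the arguments of a cochain and not its values,
which is why no boundedness is needed.
Second, we evaluate the small complex on certain universal modules,
and recognize it as a deformation of a Koszul resolution (see Proposition \ref{prop:res}).

Several ideas that we use come from earlier work.
The first step is modeled on the computation of the chiral homology of
enveloping algebras in \cite[Sec.~4.8]{BD04}.
The sequence \eqref{eq:les} is a chiral analog of the fiber sequence of Francis \cite{Fra13},
which relates the tangent complex of an $E_n$-algebra to its Hochschild complex.
In physics, $\Ext_V^\bullet(V,V)$ is expected to describe the local operators of a
three-dimensional theory with boundary $V$; see \cite{CDG23}.
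In degree one, chiral homology was compared with $\Ext^1$ in \cite{CEGH24}.
First-order deformations of freely generated vertex algebras, including
the affine ones and $W_3$, were studied by means of Huang's cohomology in \cite{KQ24}.
The idea that $\mf g$ is visible in the large level limit of a $W$-algebra
goes back to \cite{BW92}.

Our results have two limitations.
The assumption of free generation cannot simply be dropped from \eqref{eq:split}
(see Example \ref{ex:fail}), and we do not determine the exceptional levels in \eqref{eq:W}.

The base field $\mb F$ has characteristic $0$.
A vertex algebra means a vertex superalgebra with vacuum vector $\vac$.
Signs follow the Koszul rule, $\Pi$ is the reversal of parity,
and $\Hom$ and $\Ext$ include maps of both parities.

\section{Preliminaries on modules and chiral cochains}\label{sec:2}

\subsection{Modules}\label{sec:2.1}

By a \emph{$V$-module} we mean a superspace $N$ with operators $v_{(n)}$ ($v\in V$, $n\in\mb Z$)
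satisfying the Borcherds identity, such that $\vac_{(n)}=\delta_{n,-1}$,
and $v_{(n)}m=0$ for $n\gg0$ for each $v\in V$ and $m\in N$. No grading is assumed.
These modules form a Grothendieck category, so there are enough injectives.
By \cite{Li94}, we have
\begin{equation}\label{eq:vaclike}
\Hom_V(V,N)=\{m\in N\mid v_{(n)}m=0\ \text{ for all } v\in V,\ n\geq0\}\,.
\end{equation}
If $V$ is conformal, with Virasoro operators $L_n$, this space equals $\Ker L_{-1}$.

A \emph{$(V,\dd)$-module} is a $V$-module with an even operator $\dd$ such that
$[\dd,v_{(n)}]=-nv_{(n-1)}$. These are the coefficient modules of \cite{BDSHK19}.
For a $V$-module $N$, the space $N^\sharp=\mb F[\dd]\otimes N$ is a $(V,\dd)$-module, with
$$
Y(v,z)(e^{s\dd}\otimes m)=e^{s\dd}\otimes Y(v,z-s)m\,.
$$
For a $(V,\dd)$-module $M$, we have an exact sequence of $(V,\dd)$-modules
\begin{equation}\label{eq:tau}
0\to M^\sharp\xrightarrow{\ \tau\ }M^\sharp\to M\to0\,,\qquad \tau=\dd\otimes1-1\otimes\dd\,.
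\end{equation}

\subsection{Chiral operations and the cohomology complex}\label{sec:2.2}

We recall the definitions from \cite[Sec.~6--7]{BDSHK19}, allowing different inputs.
For an $\mb F[\dd]$-module $M$, let
$$
M_n=M[\la_1,\dots,\la_n]/\langle\dd+\la_1+\dots+\la_n\rangle\,.
$$
If $n\geq1$, we can eliminate any one $\la_i$ and view $M_n$ as the space of
polynomials in the remaining variables.
Put $z_{ij}=z_i-z_j$. For $S\subset\{1,\dots,n\}$, let $\mc O_S$ be the algebra generated
by all $z_{ij}$ and by the $z_{ij}^{-1}$ with $i,j\notin S$.
Given $\mb F[\dd]$-modules $A_1,\dots,A_n$, denote by $P_S(A_1,\dots,A_n;M)$
the space of linear maps $\ph\colon A_1\otimes\dots\otimes A_n\otimes\mc O_S\to M_n$ such that
\begin{align}
\ph(\dots,(\dd+\la_i)a_i,\dots;f)&=\ph(\dots,a_i,\dots;\dd_{z_i}f)\,,\label{eq:S1}\\
\ph(a_1,\dots,a_n;z_{ij}f)&=(\dd_{\la_j}-\dd_{\la_i})\ph(a_1,\dots,a_n;f)\,.\label{eq:S2}
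\end{align}
We write $P=P_\emptyset$; its elements are the chiral operations.

The composition $\psi(\dots,\chi(\dots),\dots)$ is evaluated on a function as follows.
Write the function as $fg$, where $f$ depends only on the variables of $\chi$,
and $g$ has no poles between these variables.
Evaluate $\chi$ on $f$, and replace each of its $\la_j$ by $\la_j-\dd_{z_j}$ acting on $g$.
Then set the variables of $\chi$ equal to each other and apply $\psi$,
using the sum of these $\la_j$ for the new input.

For any $A,A'$, there is a unique $\rho\in P(A,A';A\otimes A')$ with
$\rho(a,a';1)=0$ and $\rho(a,a';z_{21}^{-1})=a\otimes a'$. Explicitly,
\begin{equation}\label{eq:rho}
\rho(a,a';z_{21}^{-l-1})=\tfrac1{l!}\big((\dd+\la_1)^la\big)\otimes a'\,,\qquad l\geq0\,.
\end{equation}

The structure of $V$ and of a $(V,\dd)$-module $M$ is encoded by the binary operation
$$
X(u,v;z_{21}^{-1})=(-1)^{p(u)}\Big({:}uv{:}+\int_0^{\la_1}[u_\sigma v]\,d\sigma\Big)\,,
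\qquad X(u,v;1)=(-1)^{p(u)}[u_{\la_1}v]\,,
$$
which satisfies the skewsymmetry and Jacobi identities.
Note that $X(\vac,v)=\rho(\vac,v)$, if we identify $\mb F\vac\otimes V$ with $V$.
For commutative $V$, the operation $X$ is $\pm\rho$ followed by the multiplication.

The cohomology $H^n_\ch(V,M)$ is that of the complex
$$
C^n(V,M)=P(\Pi V,\dots,\Pi V;\Pi M)^{S_n}\,,\qquad d=\ad X\,.
$$
As for Lie algebras, $d\ph$ is a signed sum of the \emph{action terms} $X(v_i,\ph(\dots))$
and the \emph{product terms} $\ph(X(v_i,v_j),\dots)$.
We write $H^n_\ch(V)=H^n_\ch(V,V)$.

For a $V$-module $N$ we have $(N^\sharp)_n=N[\la_1,\dots,\la_n]$.
Following the terminology of \cite{BKV99,DSHK24}, we call
$$
\widetilde H^n(V,N)=H^n_\ch(V,N^\sharp)
$$
the \emph{basic cohomology}.
The space $C^n(V,N^\sharp)$ is an additive functor of the underlying superspace of $N$,
so it is exact in $N$. Hence $\widetilde H^\bullet(V,\,\cdot\,)$ is a $\delta$-functor.
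The coboundary of $m\in N=C^0(V,N^\sharp)$ sends $v$ to
$\pm\sum_{l\geq0}\frac{(-\dd)^l}{l!}\otimes v_{(l)}m$. Thus, by \eqref{eq:vaclike},
\begin{equation}\label{eq:H0}
\widetilde H^0(V,N)=\Hom_V(V,N)\,.
\end{equation}

\subsection{Filtrations and free generation}\label{sec:2.3}

A vertex algebra $V$ is \emph{filtered} if it has an increasing exhaustive filtration by
$\mb F[\dd]$-submodules $\fil^eV$, $e\in\mb Z_{\geq0}$, such that $\fil^0V=\mb F\vac$, and
$(\fil^eV)_{(n)}\fil^{e'}V$ lies in $\fil^{e+e'}V$ for all $n$ and in $\fil^{e+e'-1}V$ for $n\geq0$.
Then $\gr V$ is a commutative differential algebra, which we regard as a vertex algebra
with zero $\la$-bracket. We refer to $e$ as the \emph{degree},
and let $\gr^+V=\bigoplus_{e>0}\gr^eV$.

\begin{definition}\label{def:free}
A filtered vertex algebra is of \emph{PBW type} if $\gr V$ is the symmetric algebra $S(R)$,
where $R=\mb F[\dd]\otimes U$ and $U$ is finite-dimensional and graded by positive degrees.

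A vertex algebra graded by rational conformal weights $\Delta$ is \emph{freely generated}
if there is a finite-dimensional graded subspace $U$, with positive weights, such that
the ordered normally ordered monomials in a basis of $U$ and its derivatives form a basis of $V$.
\end{definition}

A freely generated vertex algebra is of PBW type: give a generator $a$ the degree
$e(a)=\nu\Delta(a)$, where $\nu$ is a common denominator of the weights \cite{Li04,DSK05}.
In either case we view $U$ and $R$ as subspaces of $V$, and we let
$$
\mf a=U[t,t^{-1}]\,,\qquad \mf a_+=U[t]\,.
$$
The element $at^n\in\mf a$ acts on $V$-modules as $a_{(n)}$.

Let $\mc L$ be a Lie conformal superalgebra with a filtration as above
(the condition being imposed for $n\geq0$), such that $\gr^+\mc L$ is degreewise free over $\mb F[\dd]$.
Denote by $\mc U(\mc L)$ its universal enveloping vertex algebra,
in which the element $\vac\in\mc L$ is identified with the vacuum.
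It is filtered, and $\gr\mc U(\mc L)=S(\gr^+\mc L)$.
A $\mc U(\mc L)$-module is the same as a module over the Lie superalgebra of modes $\Lie\mc L$,
in which $\vac_{(-1)}=1$ and each vector is killed by $v_{(n)}$ for $n\gg0$ \cite{Pri99}.

\section{The vacuum vector and the long exact sequence}\label{sec:3}

\subsection{The poles in one variable}\label{sec:3.1}

\begin{lemma}\label{lem:poles}
Let\/ $S\subsetneq\{1,\dots,n\}$, and consider the restriction map
$$
r\colon P_S(A_0,A_1,\dots,A_n;M)\to P_{S\cup\{0\}}(A_0,A_1,\dots,A_n;M)\,.
$$
\begin{enumerate}[(a)]
\item
Composition with\/ $\rho$ gives an isomorphism
$$
\bigoplus_{i\in\{1,\dots,n\}\setminus S}P_S(A_1,\dots,A_0\otimes A_i,\dots,A_n;M)
\xrightarrow{\sim}\Ker r\,.
$$
\item
If\/ $A_0=\mb F$ with\/ $\dd=0$, then the target of\/ $r$ is zero.
\item
If all\/ $A_i$ are free over\/ $\mb F[\dd]$, then the source of\/ $r$ is an exact functor of\/ $M$,
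and\/ $r$ has a right inverse that is natural in\/ $M$ and homogeneous for the conformal weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mc O'$ be the algebra $\mc O_S$ in the variables $z_1,\dots,z_n$.
Partial fractions in $z_0$ give
\begin{equation}\label{eq:pf}
\mc O_S=\mc O_{S\cup\{0\}}\oplus\bigoplus_{i\in\{1,\dots,n\}\setminus S}\
\bigoplus_{l\geq1}\mc O'z_{i0}^{-l}\,,
\qquad \mc O_{S\cup\{0\}}=\mc O'[z_{01}]\,.
\end{equation}
For $\ph\in\Ker r$ and $f\in\mc O'$, put
$$
(\sigma_i\ph)(a_1,\dots,a_0\otimes a_i,\dots,a_n;f)=\pm\ph(a_0,\dots,a_n;fz_{i0}^{-1})\,.
$$
By \eqref{eq:S2}, this is killed by $\dd_{\la_0}-\dd_{\la_i}$,
so it depends on $\la_0,\la_i$ only through their sum.
Since $(\dd_{z_0}+\dd_{z_i})z_{i0}^{-1}=0$, the map $\sigma_i\ph$ satisfies \eqref{eq:S1},
and it clearly satisfies \eqref{eq:S2}.
If all $\sigma_i\ph$ vanish, then $\ph=0$, by \eqref{eq:pf} and by \eqref{eq:S1} for the input $a_0$.
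Finally, let $\ph$ be the composition of an operation $\psi$ with $\rho$ in the $j$-th input.
Then $\ph\in\Ker r$ and $\sigma_i\ph=\delta_{ij}\psi$, by the definition of $\rho$.

(b) Every $f\in\mc O'[z_{01}]$ is killed by some $\dd_{z_0}^l$.
Hence $\la_0^l\ph(\dots;f)=0$ by \eqref{eq:S1}, and $\ph=0$.

(c) Write $A_i=\mb F[\dd]\otimes U_i$. By \eqref{eq:S1}, an operation $\ph$ is determined by
its values on $u\in U_0\otimes\dots\otimes U_n$, and these values are subject only to \eqref{eq:S2}.
Eliminate $\la_0$, and let $\ell(f)$ be the constant term of $\ph(u;f)$.
Condition \eqref{eq:S2} says that
$$
\ph(u;f)=\ell\big(f\exp(\la_1z_{01}+\dots+\la_nz_{0n})\big)\,.
$$
Thus $\ph(u;\,\cdot\,)$ is the same as a linear map $\ell\colon\mc O_S\to M$ with the following property:
on each finitely generated graded $\mb F[z_{ij}]$-submodule, $\ell$ vanishes in all large degrees.
This description involves only the superspace $M$, which proves the exactness.
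The same description holds for $S\cup\{0\}$.

Write $\mc O_S$ as the union of a chain of finitely generated graded submodules.
Choose a homogeneous linear projection $\pi\colon\mc O_S\to\mc O_{S\cup\{0\}}$
preserving each member of the chain.
Since $\mb F[z_{ij}]$ is Noetherian, $\ell\mapsto\ell\circ\pi$ preserves the above property.
This is the required right inverse.
\end{proof}

\subsection{Cochains evaluated on the vacuum}\label{sec:3.2}

Suppose that $V=\mb F\vac\oplus V'$ as an $\mb F[\dd]$-module. Then
$C^n(V,M)=\bigoplus_{k+m=n}C^{k,m}$, where $C^{k,m}$ is the component with $k$ inputs $\vac$
and $m$ inputs from $V'$.
The differential does not decrease $m$. Its component
$d_{\mathrm{vac}}\colon C^{k,m}\to C^{k+1,m}$ consists of the terms in which $\vac$ is an input of $X$.
It depends only on the $\mb F[\dd]$-modules $V'$ and $M$.

\begin{lemma}\label{lem:vac}
We have\/ $d_{\mathrm{vac}}C^{0,m}=0$, and the complex\/
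$(\bigoplus_{k\geq1}C^{k,m},d_{\mathrm{vac}})$ has a contracting homotopy
that is natural in\/ $V'$ and\/ $M$.
\end{lemma}

\begin{proof}
Write $\theta$ for the operation $X(\vac,\,\cdot\,)=\rho(\vac,\,\cdot\,)$.
Assume first that $m\geq1$, and let $\mc Q=P(\Pi V',\dots,\Pi V';\Pi M)$, with $m$ inputs.
For $\psi\in\mc Q$ we have
\begin{equation}\label{eq:der}
\theta\,\psi(a_1,\dots,a_m)=\sum_{i=1}^m\psi(a_1,\dots,\theta a_i,\dots,a_m)\,.
\end{equation}
Indeed, by Lemma \ref{lem:poles}(a),(b), it suffices to apply each $\sigma_i$.
On the right we get $\psi$. On the left, the operator $-\dd_{z_i}$ acting on $z_{i0}^{-1}$
is turned into $\la_0$ by \eqref{eq:rho}.
So we get $\psi$ with $\la_i$ replaced by $\la_0+\la_i$, as required.

Label the vacuum inputs by the letters $1,\dots,k$.
To each distribution of these letters into $m$ ordered lists $w_1,\dots,w_m$, and each $\psi\in\mc Q$,
attach the operation
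$$
\psi(\theta_{w_1}a_1,\dots,\theta_{w_m}a_m)\,,
$$
where $\theta_w$ is the product of the operations $\theta$ labeled by the letters of $w$.
We claim that this identifies the space of operations having $k$ vacuum inputs
with the direct sum of copies of $\mc Q$ indexed by the distributions.

This follows by induction on $k$.
By Lemma \ref{lem:poles}(a),(b), the operations with $k$ vacuum inputs are obtained, uniquely,
by applying $\theta_k$ to one of the other $k-1+m$ inputs.
Applying it to $a_i$ inserts the letter $k$ at the end of $w_i$.
Applying it to the $j$-th vacuum gives, by the Jacobi identity,
the difference of the insertions of $k$ just before and just after $j$.
These $k-1+m$ possibilities are related to the $k-1+m$ insertions of the letter $k$
by an invertible triangular matrix, which proves the claim.

The group $S_k$ permutes the distributions freely. Taking invariants, we obtain
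$$
\bigoplus_{k\geq0}C^{k,m}=(\mc Q\otimes\Theta^{\otimes m})^{S_m}\,,\qquad
\Theta=\bigoplus_{k\geq0}\mb F\theta^k\,,
$$
where $\theta$ is now an odd variable. By \eqref{eq:der}, $d_{\mathrm{vac}}$ is induced
by a differential on $\Theta$. Its value on $\theta^k$ has three contributions.
The action term gives $\theta^{k+1}$.
The products of two vacua give the derivation $\theta\mapsto-\theta^2$.
The product of a vacuum with $a_i$ gives $(-1)^{k+1}\theta^{k+1}$.
The total is
$$
\theta^k\mapsto\sum_{j=0}^{k+1}(-1)^j\,\theta^{k+1}\,,
$$
which is $0$ for even $k$ and $\theta^{k+1}$ for odd $k$.
So the part of $\Theta^{\otimes m}$ with $k\geq1$ is contractible, and $1\in\Theta^{\otimes m}$ is closed.
Averaging a contraction over $S_m$ proves the lemma for $m\geq1$.

Now let $m=0$. We have $d_{\mathrm{vac}}C^{0,0}=0$, since $\vac_\la M=0$.
By Lemma \ref{lem:poles}(a),(b), an operation with $k\geq1$ vacuum inputs is a sum of
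Lie monomials in $X$ followed by $\mb F[\dd]$-linear maps $\mb F\vac\to M$.
The free Lie superalgebra on one odd generator vanishes in degrees $\geq3$,
so $C^{k,0}=0$ for $k\geq3$.
Both $C^{1,0}$ and $C^{2,0}$ equal $\Ker(\dd|_M)$,
and the differential between them is $\pm(1-1+1)$ times the identity.
\end{proof}

\subsection{The long exact sequence}\label{sec:3.3}

\begin{theorem}\label{thm:les}
Let\/ $V$ be a vertex algebra such that\/ $V/\mb F\vac$ is free over\/ $\mb F[\dd]$.
For every\/ $(V,\dd)$-module\/ $M$ and every\/ $n\geq0$, there is an exact sequence
$$
\widetilde H^n(V,M)\xrightarrow{\tau}\widetilde H^n(V,M)\to H^n_\ch(V,M)\to
\widetilde H^{n+1}(V,M)\xrightarrow{\tau}\widetilde H^{n+1}(V,M)\,.
$$
\end{theorem}

\begin{proof}
Let $\bar C(M)=\bigoplus_mC^{0,m}$ be the space of cochains that vanish whenever one of the inputs is $\vac$.
It is a subcomplex, since $d_{\mathrm{vac}}C^{0,m}=0$.
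The quotient $C(V,M)/\bar C(M)$ is filtered by $m$, with finitely many steps in each degree,
so it is acyclic by Lemma \ref{lem:vac}. Hence $\bar C(M)$ computes $H_\ch(V,M)$.

The functor $\bar C^n$ is exact for $n\geq1$. This is clear for $n=1$,
and follows from Lemma \ref{lem:poles}(c) for $n\geq2$.
The functor $\bar C^0(M)=M/\dd M$ is right exact.
Applying $\bar C$ to \eqref{eq:tau}, we see that the cone of $\tau$ on $\bar C(M^\sharp)$
has the same cohomology as $\bar C(M)$ in degrees $n\geq0$.
\end{proof}

\section{Reduction of the complex to the generators}\label{sec:4}

In this section, $V$ is of PBW type and $B=\gr V=S(R)$. We let
$$
K^n(M)=\Hom\big((\Pi U)^{\otimes n},\Pi M_n\big)^{S_n}\,,
$$
and we denote by $p$ the map that restricts a cochain to inputs from $U$ and to the function $f=1$.
By taking Taylor coefficients in the $\la_i$, we identify $K^n(N^\sharp)$ with the space of
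linear maps $\Lambda^n\mf a_+\to N$ that vanish on all but finitely many basis monomials.
Here $\Lambda^n$ is the exterior power in the super sense.

\subsection{The commutative case}\label{sec:4.1}

Let $M$ be an $\mb F[\dd]$-module, on which $B$ acts through $B\to B/B^+=\mb F$,
where $B^+=\gr^+V$. Denote by $d_0$ the differential of $C(B,M)$.
We have $C(B,M)=\prod_eC_e(B,M)$, where $e$ is the total degree of the inputs.

\begin{proposition}\label{prop:comm}
We have\/ $pd_0=0$, and there are maps\/ $i\colon K^n(M)\to C^n(B,M)$ and\/
$h\colon C^n(B,M)\to C^{n-1}(B,M)$, natural in\/ $M$, such that
$$
pi=1\,,\quad d_0i=0\,,\quad 1-ip=d_0h+hd_0\,,\quad ph=0\,,\quad hi=0\,,\quad h^2=0\,.
$$
They are homogeneous for the conformal weight and for every grading induced from\/ $U$.
In particular, they preserve\/ $e$.
\end{proposition}

\begin{proof}
Call a morphism of complexes a \emph{reduction} if it has a degreewise right inverse
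and its kernel has a contracting homotopy, both natural in $M$ and homogeneous.
A composition of reductions is a reduction. We have to show that $p$ is a reduction onto
$K(M)$ with zero differential. The differential $d_0$ preserves the total number $l$ of factors
from $R$ in the inputs, so we may fix $l$.

The restriction $C(B,M)\to C(B^+,M)$ is a reduction.
Indeed, its kernel has a finite filtration by $m\leq l$,
whose quotients are contractible by Lemma \ref{lem:vac}. This settles the case $l=0$.

For $l\geq1$, polarization identifies the relevant part of $C(B^+,M)$ with
$\Hom(U^{\otimes l},\mc K)^{S_l}$, where $\mc K$ is the part multilinear in $u_1,\dots,u_l$
of the same complex for $R=\bigoplus_j\mb F[\dd]u_j$. Explicitly,
$$
\mc K=\bigoplus_\pi P\big((A_b)_{b\in\pi};M\big)\,,\qquad A_b=\bigotimes_{j\in b}\mb F[\dd]u_j\,.
$$
Here $\pi$ runs over the partitions of $\{1,\dots,l\}$, and the cohomological degree is the number of blocks.
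The differential is a signed sum of compositions with $\rho$, one for each way to split a block in two.
The modules $A_b$ are free over $\mb F[\dd]$.

For $S\subsetneq\{1,\dots,l\}$, define $\mc K_S$ in the same way, using only the partitions in which
the elements of $S$ are singletons, and replacing $P$ by $P_S$.
Suppose that $j\notin S$ and $|S|\leq l-2$.
The restriction $\mc K_S\to\mc K_{S\cup\{j\}}$ commutes with the differentials,
because $\rho$ vanishes on functions without poles.
It has a natural right inverse by Lemma \ref{lem:poles}(c).
Its kernel is $\mc K'\oplus\mc K''$, where $\mc K'$ is the sum of the components in which $j$ is not a singleton,
and $\mc K''$ is the sum of the spaces $\Ker r$ for the other components.
By Lemma \ref{lem:poles}(a), the component $\mc K'\to\mc K''$ of the differential is an isomorphism.
Hence the kernel is $\mc K'\oplus d_0\mc K'$, and the restriction is a reduction.

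After $l-1$ steps no poles are allowed, and only the partition into singletons remains.
We are left with the space $M_l$ in degree $l$, and the composite map is the evaluation at $f=1$.
This map is $S_l$-equivariant, so we can average the right inverse and the homotopy over $S_l$.
\end{proof}

\subsection{The general case}\label{sec:4.2}

A $(V,\dd)$-module $M$ is \emph{filtered} if it has an increasing exhaustive filtration
by $\mb F[\dd]$-submodules such that $(\fil^eV)_{(n)}\fil^jM\subset\fil^{e+j}M$ for all $n$.
Filtered $V$-modules are defined similarly. In both cases $\gr M$ is a module over the vertex algebra $B$.
We say that a cochain has \emph{order} $\leq r$ if, for every $e$, its values on inputs of total degree $\leq e$
have coefficients in $\fil^{e+r}M$. Such a cochain has a \emph{symbol} in $C(B,\gr M)$.
The same terms apply to $K(M)$.

\begin{theorem}\label{thm:small}
Let\/ $V$ be of PBW type. For every\/ $(V,\dd)$-module\/ $M$, there is a differential\/ $d_K$ on\/ $K(M)$
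and a homotopy equivalence between\/ $(K(M),d_K)$ and\/ $C(V,M)$, all natural in\/ $M$,
with the following properties.
\begin{enumerate}[(a)]
\item
If\/ $V$, $U$ and\/ $M$ are graded, by conformal weight or by a charge, then all the maps are homogeneous.
If\/ $M$ is filtered, then none of them increases the order.
\item
If\/ $V=\mc U(\mb F\vac\oplus R)$, then\/ $K(N^\sharp)$ is the complex of finitely supported
Chevalley--Eilenberg cochains of the Lie superalgebra\/ $\mf a_+$ with coefficients in\/ $N$,
and\/ $p\colon C(V,N^\sharp)\to K(N^\sharp)$ is a quasi-isomorphism.
\item
If\/ $N$ is a filtered\/ $V$-module, then\/ $d_K$ acts on the symbols of elements of\/ $K(N^\sharp)$ as the
Chevalley--Eilenberg differential of the abelian Lie superalgebra\/ $\mf a_+$ with coefficients in\/ $\gr N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The modules $\gr^eV$, $e>0$, are free over $\mb F[\dd]$.
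So we can split the filtration and identify $V$ with $B$ as an $\mb F[\dd]$-module.
We do this homogeneously, and identically on $R$.
Then $C(V,M)=C(B,M)$ as superspaces, and $d=d_0+\delta$.

The value of $\delta\ph$ on inputs of total degree $e$ involves only the values of $\ph$
on inputs of total degree $<e$.
Indeed, the products of $V$ and $B$ differ by terms of lower degree,
and an action term that does not belong to $d_0$ removes an input of positive degree.
Therefore $(1+h\delta)^{-1}=\sum_j(-h\delta)^j$ is defined on \emph{all} cochains,
since on given inputs only finitely many terms are nonzero.
By the homological perturbation lemma \cite{Cra04},
$$
d_K=p\,\delta\,(1+h\delta)^{-1}i
$$
is a differential, and $(1+h\delta)^{-1}i$ and $p(1+\delta h)^{-1}$ are mutually inverse
homotopy equivalences, with homotopy $(1+h\delta)^{-1}h$.

The maps $p,i,h,d_0$ preserve $e$ and are natural in the $\mb F[\dd]$-module $M$.
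Hence they do not increase the order, and they commute with taking symbols.
The differential $d$ does not increase the order, and it induces on symbols the differential of $C(B,\gr M)$.
This proves (a), and reduces (c) to claim (b) for the vertex algebra $B$.

In the situation of (b), let $d'$ be the Chevalley--Eilenberg differential.
For $\ph\in C(V,N^\sharp)$ we have $\ph(\vac,\dots;1)=0$.
This follows from Lemma \ref{lem:poles}(b) if there are other inputs,
and from the injectivity of $\dd$ on $N^\sharp$ otherwise.
Since $X(a,b;1)=\pm[a_\la b]$, the restriction of $d\ph$ to $U$ and $f=1$ is the
Lie conformal algebra coboundary of $p\ph$, which is $d'p\ph$ by \cite{BKV99}.
So $p\delta=pd=d'p$. As $ph=0$, we get $p(1+h\delta)^{-1}i=1$. It follows that $d_K=d'$
and that $p$ is a quasi-isomorphism.
\end{proof}

\begin{remark}\label{rem:ring}
Theorem \ref{thm:small} holds, with the same proof, for a vertex algebra over a commutative
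$\mb F$-algebra $A$ such that $\gr V=A\otimes S(R)$, if we use $A$-multilinear cochains.
Indeed, such cochains again form the space $C(B,M)$.
The formula for $d_K$ commutes with a change of the ring $A$.
\end{remark}

The cochains of finite order form the bounded complex of \cite{BDSK21}.
(The filtration used there also counts the divisors of the rational function.
This changes the order of an $n$-cochain by at most $n$.)

\begin{corollary}\label{cor:bounded}
If\/ $V$ is of PBW type and\/ $M$ is a filtered\/ $(V,\dd)$-module, then the bounded cohomology\/
$H^n_{\ch,\mathrm b}(V,M)$ maps isomorphically onto\/ $H^n_\ch(V,M)$ for all\/ $n$.
\end{corollary}

\begin{proof}
Since $\dim U<\infty$, every element of $K(M)$ has finite order.
By Theorem \ref{thm:small}(a), the homotopy equivalence restricts to the bounded complex.
\end{proof}

\section{The basic cohomology as a derived functor}\label{sec:5}

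In this section, filtered vertex algebras are also graded by conformal weight,
and the spaces $\fil^eV$ are graded.

\subsection{Universal modules}\label{sec:5.1}

Fix $c\geq0$. A \emph{word of type} $(e,s)$ is a product of modes of homogeneous elements
$v^j\in\fil^{e_j}V$, where $\sum e_j=e$, that lowers the conformal weight by $s$.
We call $s-ce$ its \emph{excess}. The empty word has excess $0$.

For a real number $r$, let $\mb M_r(V)$ be the $V$-module generated by a vector $m$,
with the relations $wm=0$ for all words $w$ of excess $>r$.
It exists because, for a fixed word $w$ and $v\in V$, the word $v_{(n)}w$ has excess $>r$ for $n\gg0$.
It is zero for $r<0$. It is graded by $s$ and filtered by $e$, and by construction
\begin{equation}\label{eq:bound}
\fil^e\mb M_r(V)\ \text{ has no nonzero components with }\ s>ce+r\,.
\end{equation}
There is a natural surjection $\mb M_r(\gr V)\to\gr\mb M_r(V)$.

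Let $V$ be freely generated. For $x=at^n\in\mf a$, with $a$ homogeneous, put
$$
e(x)=e(a)\,,\qquad s(x)=n+1-\Delta(a)\,,\qquad \ex(x)=s(x)-c\,e(x)\,,
$$
and extend these functions additively to monomials.
As $\Delta(a)>0$, the modes of positive excess lie in $\mf a_+$.
For a monomial $w\in S(\mf a)$, let $w^>$ be the product of its factors of positive excess.

The next statement is a variant of the PBW theorems for Zhu algebras and current algebras
\cite{DSK06,Ara07}.

\begin{proposition}\label{prop:pbw}
If\/ $V$ is freely generated, then\/ $\gr\mb M_r(V)$ is the quotient of\/ $S(\mf a)$
by the span of the monomials\/ $w$ with\/ $\ex(w^>)>r$.
\end{proposition}

\begin{proof}
We first consider an enveloping algebra $\mc U(\mc L)$, with $\mc L$ of any rank.
Choose a homogeneous $\mb F[\dd]$-basis of $\gr^+\mc L$ and lift it to $\mc L$.
The modes of the lifts, together with $\vac_{(-1)}$, form a basis of $\Lie\mc L$.
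The bracket of two modes is a combination of modes whose excess is at least the sum of the two excesses.
So the modes of positive excess span a subalgebra $\mf p$.
Order the basis with these modes on the right.

By the formula for the modes of a normally ordered product, it suffices to use words in the modes of $\mc L$,
both in the relations and in the filtration of $\mb M_r(\mc U(\mc L))$.
The ordered monomials of excess $>r$ in $U(\mf p)$ span a left ideal $\mc I$ of $U(\mf p)$.
After reordering, any word of excess $>r$ lies in $U(\Lie\mc L)\mc I$.
Hence $\mb M_r(\mc U(\mc L))$ is induced from $U(\mf p)/\mc I$, with $\vac_{(-1)}=1$.
By the usual PBW theorem, it has a basis of ordered monomials $w$ with $\ex(w^>)\leq r$,
compatible with the filtration. Applying this also to $\gr\mc L$ with zero bracket, we get
\begin{equation}\label{eq:linear}
\gr\mb M_r(\mc U(\mc L))=\mb M_r(\gr\mc U(\mc L))\,.
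\end{equation}
We also see that $\mb M_r(S(R))$ is the quotient of $S(\mf a)$ in the statement.

It remains to prove that $\mb M_r(\gr V)\to\gr\mb M_r(V)$ is injective.
Viewing a vertex algebra as a Lie conformal superalgebra, form the standard simplicial resolution
$V_j=\mc U^{j+1}(V)$, $j\geq0$, of $V$.
Then $\gr V_\bullet$ is the standard resolution of $\gr V$ for the comonad $B\mapsto S(B^+)$.
Since $\gr V=S(R)$ is free, this resolution has an extra degeneracy,
induced by the homomorphism $S(R)\to S(S(R)^+)$.
Hence the complex $\mb M_r(\gr V_\bullet)$ is a resolution of $\mb M_r(\gr V)$.
By \eqref{eq:linear}, it is the associated graded of the complex $\mb M_r(V_\bullet)$.
The filtrations are exhaustive and bounded below. Therefore the cokernel $Q$ of
$$
\dd_0-\dd_1\colon\mb M_r(V_1)\to\mb M_r(V_0)\,,
$$
where $\dd_0,\dd_1$ are the face maps, satisfies $\gr Q=\mb M_r(\gr V)$.

Let $s_0$ be the degeneracy map. For $v\in V_0$, $y\in V_1$, $m_0\in\mb M_r(V_0)$ and $m_1\in\mb M_r(V_1)$,
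we have
\begin{align*}
v_{(n)}(\dd_0-\dd_1)m_1&=(\dd_0-\dd_1)\big((s_0v)_{(n)}m_1\big)\,,\\
(\dd_0y-\dd_1y)_{(n)}m_0&=(\dd_0-\dd_1)\big(y_{(n)}s_0m_0\big)\,.
\end{align*}
Thus $Q$ is a module over $V_0/(\dd_0-\dd_1)V_1=V$, and so it is a quotient of $\mb M_r(V)$.
The composition $\mb M_r(\gr V)\to\gr\mb M_r(V)\to\gr Q$ is an isomorphism,
which proves the injectivity.
\end{proof}

\begin{lemma}\label{lem:slope}
Let\/ $V$ be freely generated, and let\/ $m$ be a vector in a\/ $V$-module.
If\/ $c$ is large enough, then every word of positive excess kills\/ $m$.
\end{lemma}

\begin{proof}
Since $\dim U<\infty$, for large $c$ we have $xm=0$ for all $x\in\mf a$ of positive excess.
Let $w$ be a word of type $(e,s)$ with $s>ce$.
Modulo words of type $(e-1,s)$ applied to $m$, the vector $wm$ is a combination of vectors $x_1\cdots x_jm$,
where $x_1\cdots x_j$ is a monomial in $\mf a$ of type $(e,s)$ whose factors can be put in any order.
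One of the factors has positive excess, and we move it to the right.
The claim follows by induction on $e$.
\end{proof}

\subsection{Resolutions of the vacuum module}\label{sec:5.2}

Let $V$ be freely generated. Let $\xi$ run over the basis monomials of $\Lambda^n\mf a_+$.
For a $V$-module $N$, define
$$
K^n_c(N)=\big\{\ph\in K^n(N^\sharp)\ \big|\ w\,\ph(\xi)=0
\text{ for all $\xi$ and all words $w$ of excess}>-\ex(\xi)\big\}\,.
$$
Only finitely many $\xi$ have $\ex(\xi)\leq0$. Hence
$$
K^n_c(N)=\Hom_V(\mb P_n,N)\,,\qquad\text{where }\ \mb P_n=\bigoplus_\xi\mb M_{-\ex(\xi)}(V)\,.
$$
We shift the grading and the filtration of each summand, so that its generator $m_\xi$
has type $(e(\xi),s(\xi))$. The spaces $K_c^n(N)$ increase with $c$.
A given cochain is nonzero on finitely many $\xi$, and these have $\ex(\xi)\leq0$ for large $c$.
So, by Lemma \ref{lem:slope},
\begin{equation}\label{eq:union}
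K^n(N^\sharp)=\bigcup_{c\geq0}K^n_c(N)\,.
\end{equation}

\begin{proposition}\label{prop:res}
The differential\/ $d_K$ preserves\/ $K_c(N)$, and is induced by a complex of graded\/ $V$-modules
$$
\cdots\to\mb P_2\to\mb P_1\to\mb P_0\,,
$$
which is exact in positive degrees.
\end{proposition}

\begin{proof}
Let $\ph\in K^n_c(\mb P_n)$ be the universal cochain, $\ph(\xi)=m_\xi$.
It is homogeneous of weight $0$ and has order $\leq0$.
By Theorem \ref{thm:small}(a), the same holds for $d_K\ph$.
By \eqref{eq:bound}, the space $\fil^e\mb P_n$ has no components with $s>ce$.
It follows that $d_K\ph\in K_c^{n+1}(\mb P_n)$.
Thus $d_K\ph$ defines a graded, filtered homomorphism $\mb P_{n+1}\to\mb P_n$.
By naturality, this homomorphism induces $d_K$ on $K^n_c(N)$ for every $N$.

By Proposition \ref{prop:pbw} and Theorem \ref{thm:small}(c), the complex $\gr\mb P_\bullet$
is the quotient of the Koszul complex $(S(\mf a)\otimes\Lambda\mf a_+,\kappa)$ by the subcomplex
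$$
\mc J=\mathrm{span}\{w\otimes\xi\mid\ex(w^>)+\ex(\xi)>0\}\,.
$$
The Koszul complex is exact in positive degrees, so it suffices to show that $\mc J$ is acyclic.
Let $\iota$ be the odd derivation sending $x\otimes1$ to $1\otimes x$ if $\ex(x)>0$,
and sending all other generators to zero.
It does not change $\ex(w^>)+\ex(\xi)$, so it preserves $\mc J$.
The operator $\kappa\iota+\iota\kappa$ multiplies a monomial by the number of its factors of positive excess,
and this number is nonzero on the monomials of $\mc J$. Hence $\mc J$ is acyclic.

Since the filtration is exhaustive and bounded below, the exactness of $\gr\mb P_\bullet$
implies that of $\mb P_\bullet$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let\/ $V$ be a freely generated vertex algebra. Then there is an isomorphism of\/ $\delta$-functors
$$
\widetilde H^n(V,N)\simeq\Ext^n_V(V,N)
$$
on the category of all\/ $V$-modules.
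Consequently, the sequence \eqref{eq:les} is exact for every\/ $(V,\dd)$-module\/ $M$ and every\/ $n\geq0$.
\end{theorem}

\begin{proof}
Let $I$ be an injective $V$-module. By Proposition \ref{prop:res}, the complex
$K_c(I)=\Hom_V(\mb P_\bullet,I)$ is exact in positive degrees, for every $c$.
By \eqref{eq:union} and Theorem \ref{thm:small}, we get $\widetilde H^n(V,I)=0$ for $n>0$.
So the $\delta$-functor $\widetilde H^\bullet(V,\,\cdot\,)$ is universal,
and the first claim follows from \eqref{eq:H0}.
The second claim follows from Theorem \ref{thm:les}.
\end{proof}

\subsection{Conformal vertex algebras}\label{sec:5.3}

Suppose that $V$ is conformal, so that $\dd=L_{-1}$ and the grading is given by $L_0$.
We view each $V$-module as a $(V,\dd)$-module with $\dd=L_{-1}$.

\begin{corollary}\label{cor:conf}
Let\/ $V$ be conformal and freely generated, and let\/ $M$ be a\/ $V$-module.
\begin{enumerate}[(a)]
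\item
We have\/ $\tau=0$ in \eqref{eq:les}. Hence \eqref{eq:split} holds.
\item
If\/ $L_0$ is diagonalizable on\/ $M$, then\/ $\Ext^\bullet_V(V,M)$ is the cohomology of the
weight zero part of\/ $K(M^\sharp)$, which consists of the\/ $\ph$ with\/ $L_0\ph(\xi)=-s(\xi)\ph(\xi)$.
The parts of nonzero weight are acyclic.
\item
We have\/ $\dim H^n_\ch(V)<\infty$ for all\/ $n$. If\/ $V$ is purely even, then\/ $H^n_\ch(V)=0$ for\/ $n\gg0$.
\end{enumerate}
\end{corollary}

\begin{proof}
An endomorphism of a universal $\delta$-functor is zero if it is zero in degree $0$.
The map $\tau=\dd\otimes1-1\otimes L_{-1}$ is natural in the $V$-module $M$,
and it acts on $\Hom_V(V,M)\subset M$ as $-L_{-1}=0$. This proves (a).

The operator $L_0+s$, where $s$ is the grading operator, is a $V$-linear endomorphism
of the complex $\mb P_\bullet$. It induces the natural endomorphism
$\ph(\xi)\mapsto(L_0+s(\xi))\ph(\xi)$ of $K(M^\sharp)$, which is zero on $\Hom_V(V,M)$.
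So this endomorphism is zero on cohomology, which proves (b).

For $M=V$, a cochain of weight zero is supported on the monomials $\xi$ with $s(\xi)\leq0$.
There are finitely many of them in each $\Lambda^n\mf a_+$, and finitely many altogether if $U$ is even.
Since the weight spaces of $V$ are finite-dimensional, (c) follows.
\end{proof}

\begin{example}\label{ex:fail}
Formula \eqref{eq:split} fails for general conformal vertex algebras.
Let $W$ be the simple Virasoro vertex algebra of central charge $4/5$,
and let $N$ be its irreducible module of lowest weight $3$.
Consider $V=W\oplus N$, where $N$ is an ideal with zero products.
For a $V$-module $M$ we have $\Hom_V(V,M)=\Ker L_{-1}=\Hom_W(W,M)$.
This functor is exact, because all $W$-modules are completely reducible \cite{DLM97}.
Hence $\Ext^n_V(V,V)=0$ for $n>0$.
On the other hand, the projection onto $N$ is a weight preserving derivation of $V$.
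It is not inner, since $V$ has no elements of weight $1$. Thus $H^1_\ch(V)\neq0$.
\end{example}

\section{Application to affine vertex algebras and $W$-algebras}\label{sec:6}

In this section $\mb F=\mb C$, and $\mf g$ is a finite-dimensional simple Lie superalgebra
with a nondegenerate even supersymmetric invariant bilinear form $(\cdot|\cdot)$
and dual Coxeter number $h^\vee$.

\subsection{Affine vertex algebras}\label{sec:6.1}

By Theorems \ref{thm:main} and \ref{thm:small}(b), for $V=V^k(\mf g)$ the groups $\Ext^n_V(V,N)$
are the continuous cohomology groups of $\mf g[[t]]$ with coefficients in $N$.

Suppose that $\mf g$ is a Lie algebra, whose basic invariant polynomials have degrees $d_1,\dots,d_\ell$.
Let $\Omega$ be the algebra of differential forms on the space of opers on the disc
for the Langlands dual of $\mf g$.
It is freely generated by elements of conformal weights $d_i+j$, $j\geq0$, and by their differentials.
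Frenkel and Teleman \cite{FT06} proved that
$H^\bullet(\mf g[[t]],\mf g;V^{-h^\vee}(\mf g))\simeq\Omega$.
Since $\mf g$ is simple, it follows that at the critical level $\Ext^\bullet_V(V,V)$ is
$E^\bullet:=H^\bullet(\mf g)\otimes\Omega$.

\begin{theorem}\label{thm:affine}
\begin{enumerate}[(a)]
\item
If\/ $k\neq-h^\vee$, then\/ $H^n_\ch(V^k(\mf g))\simeq H^n(\mf g)\oplus H^{n+1}(\mf g)$.
\item
If\/ $\mf g$ is a Lie algebra and\/ $k=-h^\vee$, then the kernel of\/ $\tau$ on\/ $E^n$ is\/ $H^n(\mf g)$, and
$$
H^n_\ch(V^{-h^\vee}(\mf g))\simeq (E^n/\tau E^n)\oplus H^{n+1}(\mf g)\,.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The complex $K(V^\sharp)$ has nonnegative weights, and its weight zero part is the
Chevalley--Eilenberg complex of $\mf g$ with coefficients in $\mb C\vac$.
So (a) follows from Corollary \ref{cor:conf}.

At any level, the Lie algebra $\mf{sl}_2$ of vector fields $L_j=-t^{j+1}\dd_t$, $|j|\leq1$,
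acts compatibly on $\mf g[t]$ and on $V$. Hence it acts on $E^n$, with $L_{-1}=-\tau$.
As $L_1$ is locally nilpotent, $L_{-1}$ is injective on the spaces of positive weight.
It kills the weight zero space $H^n(\mf g)$, because $E^n$ has no elements of weight $1$.
Now (b) follows from \eqref{eq:les}.
\end{proof}

Part (a) agrees with the formula for the affine Poisson vertex algebra in \cite{BDSK20}.

\subsection{A family of BRST complexes}\label{sec:6.2}

Let $f\in\mf g$ be an even nilpotent element, and let $\mf g=\bigoplus_{j\in\frac12\mb Z}\mf g_j$
be the corresponding Dynkin grading, with $f\in\mf g_{-1}$.
Let $\{u_\alpha\}$ be a homogeneous basis of $\mf g_{>0}$, with $u_\alpha\in\mf g_{j_\alpha}$.
Recall from \cite{KRW03,KW04} that $W^k(\mf g,f)$ is the cohomology of $Q_{(0)}$ on the tensor product of
$V^k(\mf g)$, the charged ghosts $\ph_\alpha,\ph^\alpha$, and the neutral ghosts
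$\Phi_\alpha$ ($j_\alpha=\frac12$). Here, with signs depending only on the parities,
$$
Q=\sum_\alpha\pm\big(u_\alpha+(f|u_\alpha)\big)\ph^\alpha+\sum_{j_\alpha=1/2}\ph^\alpha\Phi_\alpha+Q'\,,
$$
and $Q'$ is cubic in the charged ghosts.
The ghosts $\ph_\alpha$ and $\ph^\alpha$ have charges $-1$ and $1$.
The conformal weights of $a\in\mf g_j$, $\ph_\alpha$, $\ph^\alpha$, $\Phi_\alpha$ are
$1-j$, $1-j_\alpha$, $j_\alpha$, $\frac12$, respectively.

We replace $f$ by its conjugate $kf$, put $k=\ep^{-2}$, and use the generators
$J^a=\ep(a+k(f|a))$. We also multiply $\Phi_\alpha$ and $Q$ by $\ep$. The result is
\begin{equation}\label{eq:family}
\begin{gathered}
{}[{J^a}_\la J^b]=\ep J^{[a,b]}+\la(a|b)-(f|[a,b])\,,\qquad
[{\Phi_\alpha}_\la\Phi_\beta]=(f|[u_\alpha,u_\beta])\,,\\
[{\ph_\alpha}_\la\ph^\beta]=\delta_{\alpha\beta}\,,\qquad
Q=\sum\pm J^{u_\alpha}\ph^\alpha+\sum\ph^\alpha\Phi_\alpha+\ep Q'\,.
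\end{gathered}
\end{equation}
These formulas define an enveloping vertex algebra $\mc C$ over $A=\mb C[\ep]$,
with a differential $D=Q_{(0)}$. Its fiber at $\ep\neq0$ is the BRST complex of $W^{1/\ep^2}(\mf g,f)$.
It is of PBW type over $A$, with all generators of degree $1$.

Let $R$ be the $\mb C[\dd]$-span of the generators, and put $\mc C_q=\mc C/\ep^q\mc C$.
In $\mc C_1$ the $\la$-brackets of the generators are scalars.
So $\mc C_1$ is the Fock space $S(R)$, on which $\mf a_+$ acts by derivations,
and $D$ is the derivation extending a differential on $R$.

\begin{lemma}\label{lem:family}
There is a vertex\/ $A$-subalgebra\/ $\mc W\subset\Ker D$ of charge\/ $0$ with the following properties.
\begin{enumerate}[(a)]
\item
It is freely generated over\/ $A$, by a superspace isomorphic to the centralizer\/ $\mf g^f$.
Its fiber at\/ $\ep\neq0$ is\/ $W^{1/\ep^2}(\mf g,f)$.
\item
The map\/ $\mc W_q:=\mc W/\ep^q\mc W\to(\mc C_q,D)$ is a quasi-isomorphism for every\/ $q\geq1$.
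\item
We have\/ $\mc W_1=S(R')$, where\/ $R'\subset R$ is a free\/ $\mb C[\dd]$-submodule,
and\/ $R'\to(R,D)$ is a\/ $\mb C[\dd]$-linear homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We run the argument of \cite[Sec.~4]{KW04} over $A$.
For $a\in\mf g_{\leq0}$, let $\hat J^a$ be $J^a$ plus $\ep$ times the corresponding current of the charged ghosts.
Let $\mc C^-$ be the subalgebra generated by these $\hat J^a$ and by all $\ph^\alpha$ and $\Phi_\alpha$.
By the formulas of \cite{KW04}, the $\la$-brackets of these generators are linear,
and $\mc C^-[\ep^{-1}]$ is $D$-stable.
The PBW monomials of $\mc C^-$ remain independent in $\mc C_1$, so $\mc C^-$ itself is $D$-stable.
Its generators have weights $\geq\frac12$, so its weight spaces have finite rank.

Filter $\mc C^-$ by giving a generator of weight $\Delta$, and all its derivatives, the degree $\Delta-\frac13$.
The associated graded is a free commutative differential algebra.
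Since $D$ preserves the weight, $\gr D$ retains only the terms consisting of one generator without derivatives.
Thus $\gr D$ is induced by the map
$$
\mf g_{\leq0}\oplus\mf g_{1/2}\to\mf g_{>0}^*\,,\qquad a\mapsto\pm(f|[a,\,\cdot\,])\,,
$$
where $\mf g_{1/2}$ labels the $\Phi_\alpha$, and $\mf g_{>0}^*$ labels the $\ph^\alpha$.
This map does not depend on $\ep$, is surjective, and has kernel $\mf g^f$.
Hence the cohomology of $\mc C^-$ is concentrated in charge $0$, commutes with base change,
and is freely generated by lifts of $\mf g^f$.
We take $\mc W$ to be this cohomology, i.e., the kernel of $D$ on the charge $0$ part of $\mc C^-$.
For $\ep\neq0$ it gives the $W$-algebra \cite{KW04}. This proves (a).

At $\ep=0$, the algebra $\mc C^-$ becomes $S(R^-)$ for a subcomplex $R^-\subset R$.
So $\mc W_1=S(R')$, where $R'=H(R^-)$ is the kernel of $D$ in charge $0$.
The quotient $R/R^-$ is acyclic, since in it $D\ph_\alpha=\pm J^{u_\alpha}$.
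Thus $R'\to R$ is a quasi-isomorphism of bounded complexes of free modules, which proves (c).
Claim (b) follows for $q=1$, and then for all $q$ by the five lemma.
\end{proof}

\subsection{Cohomology of $W$-algebras}\label{sec:6.3}

We use $A$-multilinear cochains, as in Remark \ref{rem:ring}.
Let $d_{\mf g}$ be the Chevalley--Eilenberg differential on $\Lambda\mf g^*$.

\begin{proposition}\label{prop:family}
For every\/ $q\geq1$, the cohomology of\/ $C(\mc W,\mc W_q^\sharp)$ is isomorphic to that of\/
$(\Lambda\mf g^*\otimes A/\ep^qA,\ \ep d_{\mf g})$.
\end{proposition}

\begin{proof}
The $n$-cochains that raise the charge by $j$ form bicomplexes $C(\mc C,\mc C_q^\sharp)$
and $C(\mc W,\mc C_q^\sharp)$, whose second differential is induced by $D$.
Denote by $\Tot^\oplus$ and $\Tot^{\times}$ the total complexes formed with direct sums and with direct products.
Since $n\geq0$, a morphism that is a quasi-isomorphism for each fixed $j$ induces one on $\Tot^\oplus$,
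and a morphism that is a quasi-isomorphism for each fixed $n$ induces one on $\Tot^\times$.
Consider the maps given by restriction of the inputs and by extension of the coefficients:
\begin{equation}\label{eq:zigzag}
\Tot^\oplus C(\mc C,\mc C_q^\sharp)\xrightarrow{\ \alpha\ }\Tot^\times C(\mc W,\mc C_q^\sharp)
\xleftarrow{\ \beta\ }C(\mc W,\mc W_q^\sharp)\,.
\end{equation}
The map $\beta$ is a quasi-isomorphism, by Lemma \ref{lem:family}(b)
and the exactness of $C^n(\mc W,N^\sharp)$ in $N$.

Let us show that $\alpha$ is a quasi-isomorphism. By the five lemma, we may assume that $q=1$.
Then Theorem \ref{thm:small}(b) applies to both $\mc C_1$ and $\mc W_1$,
and $p$ commutes with $\alpha$, $\beta$ and $D$.
Let $\mf a_+$ and $\mf a'_+$ be the spaces of nonnegative modes of $R$ and $R'$,
and let $\vee$ denote the space of finitely supported linear functions.
The map $p$ takes \eqref{eq:zigzag} to
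$$
S(R\oplus\Pi\mf a_+^\vee)\xrightarrow{\ \alpha'\ }\Tot^\times\big(S(R)\otimes S(\Pi\mf a_+'^{\vee})\big)
\xleftarrow{\ \beta'\ }S(R'\oplus\Pi\mf a_+'^{\vee})\,.
$$
It is a quasi-isomorphism on the two outer terms.
The map $\beta'$ is a quasi-isomorphism for the same reason as $\beta$,
so $p$ is one on the middle term too.
Both $\alpha'$ and $\beta'$ factor through the direct sum total complex $S(R\oplus\Pi\mf a_+'^{\vee})$.
On each of the three symmetric algebras, the total differential is a derivation preserving the space of generators.
By Lemma \ref{lem:family}(c), the maps
$$
R\oplus\Pi\mf a_+^\vee\longrightarrow R\oplus\Pi\mf a_+'^{\vee}\longleftarrow R'\oplus\Pi\mf a_+'^{\vee}
$$
are quasi-isomorphisms, hence so are the induced maps of symmetric algebras.
Since $\beta'$ is a quasi-isomorphism, we conclude that $\alpha'$ and $\alpha$ are as well.

It remains to compute the first term of \eqref{eq:zigzag}.
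By Theorem \ref{thm:small}(b), it is quasi-isomorphic to the Chevalley--Eilenberg complex
of $A\otimes\mf a_+$ with coefficients in $\mc C_q$, for each fixed charge $j$.
By \eqref{eq:family}, this Lie superalgebra is the direct sum of $A\otimes\mf g[t]$,
with the bracket multiplied by $\ep$, and of an abelian Lie superalgebra of ghost modes.
Evaluation at $t=0$ and the vacuum vector define a morphism of complexes
\begin{equation}\label{eq:ev}
(\Lambda\mf g^*\otimes A/\ep^qA,\ \ep d_{\mf g})\to K(\mc C_q^\sharp)\,.
\end{equation}
We claim that it is a quasi-isomorphism. Again we may take $q=1$.

In that case the target is $S(R\oplus\Pi\mf a_+^\vee)$, and the differential is induced by
the map $R\to\mf a_+^\vee$ given by the commutator of annihilation and creation operators.
On the ghosts this map is bijective. By \eqref{eq:family}, it sends $J^b_{(-n)}\vac$, for $n\geq1$,
to the linear function
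$$
\sum_l a_lt^l\mapsto n(a_n|b)-(f|[a_{n-1},b])
$$
on $\mf g[t]$. By triangularity, the map $R\to\mf a_+^\vee$ is injective,
and the functions of $a_0$ form a complement to its image. This proves the claim.

Thus, for the chiral differential, the bicomplex $C(\mc C,\mc C_q^\sharp)$ has cohomology only in charge $0$,
where it is given by \eqref{eq:ev}. This is therefore the cohomology of $\Tot^\oplus$.
\end{proof}

\begin{theorem}\label{thm:W}
For every\/ $n\geq0$ and all but finitely many\/ $k\in\mb C$,
the\/ $W$-algebra\/ $W=W^k(\mf g,f)$ satisfies
$$
\Ext^n_W(W,W)\simeq H^n(\mf g)\,,\qquad H^n_\ch(W)\simeq H^n(\mf g)\oplus H^{n+1}(\mf g)\,.
$$
If\/ $\mf g$ is a Lie algebra, then the finite set of exceptional levels can be chosen independently of\/ $n$.
\end{theorem}

\begin{proof}
Decompose the complex $K(\mc W^\sharp)$ for the vertex algebra $\mc W$
as $\bigoplus_\Delta K_\Delta$, by conformal weight.
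Each $K^n_\Delta$ is a free $A$-module of finite rank. Let $r_\Delta$ be the rank of $H^n(K_\Delta)$.
Since $A$ is a principal ideal domain,
$$
\dim H^n(K_\Delta/\ep^qK_\Delta)=q\,r_\Delta+O(1)\qquad\text{as } q\to\infty\,.
$$
By Proposition \ref{prop:family} and Remark \ref{rem:ring}, the sum of these dimensions over $\Delta$
is finite and equals $q\dim H^n(\mf g)+O(1)$.
Only finitely many $\Delta$ contribute for $q=1$, and the other $\Delta$ contribute for no $q$.
Hence $\sum_\Delta r_\Delta=\dim H^n(\mf g)$.

The fiber of $\mc W$ at a noncritical $\ep\neq0$ is conformal.
So $r_\Delta=0$ for $\Delta\neq0$ by Corollary \ref{cor:conf}(b), and $r_0=\dim H^n(\mf g)$.
For all but finitely many $\ep$, the $n$-th cohomology of the fiber of $K_0$ has dimension $r_0$.
By Corollary \ref{cor:conf}, this cohomology is $\Ext^n_W(W,W)$, and both formulas follow.

If $\mf g$ is a Lie algebra, then $\mc W$ is purely even, so $K_0^n=0$ for $n\gg0$.
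\end{proof}

\begin{corollary}\label{cor:level}
Let\/ $\mf g$ be a simple Lie algebra. For all but finitely many\/ $k$, we have
$$
\sum_{n\geq0}\dim H^n_\ch(W^k(\mf g,f))\,t^n=(1+t^{-1})\prod_{i=1}^\ell(1+t^{2d_i-1})-t^{-1}\,.
$$
Moreover, every derivation of\/ $W^k(\mf g,f)$ is inner,
and\/ $H^2_\ch(W^k(\mf g,f))$ is spanned by the variation of the level.
\end{corollary}

\begin{proof}
Recall that $H^\bullet(\mf g)$ is an exterior algebra on generators of degrees $2d_i-1$.
This gives the formula, and in particular $H^1_\ch=0$ and $\dim H^2_\ch=1$.

Suppose that the variation of the level is a trivial deformation.
Then there is an element $L'$ of weight $2$ such that $L+\eta L'$, where $\eta^2=0$,
is a Virasoro element of central charge $c(k)+\eta c'(k)$.
Its first product with itself gives $L'_{(1)}L=0$.
By skewsymmetry, this means that $L'=\dd J$, where $J=\frac12L_1L'$.
The third product then gives $c'(k)=4L_2L'=12L_1J$.
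This is zero, because for a Dynkin grading the elements of weight $1$ are primary \cite{KRW03}.
However, $c(k)$ is a nonconstant rational function \cite{KRW03},
so $c'(k)=0$ for only finitely many $k$.
\end{proof}

For $\mf g=\mf{sl}_2$ and $f\neq0$, the cohomology is one-dimensional in degrees $0,2,3$
and zero otherwise, in agreement with the computation of \cite{BDSK21} for the Virasoro algebra.
For $\mf g=\mf{sl}_3$, which gives the $W_3$ and the Bershadsky--Polyakov algebras,
it is one-dimensional in degrees $0,2,3,4,5,7,8$ and zero otherwise.

\end{document}
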